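\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bin}{\{0,1\}}
\newcommand{\ac}{\mathsf{AC^0}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Primes}{\mathtt{primes}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathsf{TV}}}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Pcal}{\mathcal P}
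\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ucal}{\mathcal U}

\title{Shallow Circuits Cannot Sample Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors, how well constant-depth circuits can generate random primes. Let $f\colon\bin^m\to\bin^n$ be computed by a polynomial-size $\ac$ circuit, and read its output on random bits as an integer. We show that this integer is at total variation distance at least $1-\mathrm{polylog}(n)/n$ from a uniform $n$-bit prime. A uniformly random integer already achieves distance $1-\Theta(1/n)$. More generally, if the output has min-entropy at least $(1/2+\eps)n$, then it is prime with probability at most $\mathrm{polylog}(n)/n$. Sampling a prime or an RSA modulus with constant error thus requires depth-$d$ circuits of size $\exp(\widetilde\Omega(n^{1/(d-1)}))$, De Morgan formulas of size $\widetilde\Omega(n^2)$, and decision trees of depth $\widetilde\Omega(n)$.
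\end{abstract}

\section{Introduction}\label{sec:intro}

Generating a large random prime is a basic algorithmic task, and the first step of RSA key generation. The standard solution draws $n$-bit integers until one of them passes a primality test. This takes polynomial time \cite{AKS04}, but the test is not known to admit a fast parallel algorithm. For the weakest parallel models it provably does not. Allender, Saks, and Shparlinski \cite{ASS01} showed that primality is not in $\ac$ (polynomial-size, constant-depth circuits of unbounded fan-in), even with gates that count modulo a fixed prime. Green \cite{Gre12} showed that $\ac$ does not correlate with the M\"obius function.

These results leave open whether $\ac$ can \emph{generate} primes, since a generator need not test anything. For example, $\ac$ cannot compute parity \cite{Has86}, yet XORing cyclically adjacent random bits gives a uniform string of even weight \cite{Bab87,BL87}. The lower bound of \cite{ASS01} comes from divisibility by a small fixed prime, and such a condition is just as easy to impose approximately on a sample as it is hard to test.

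The study of such sampling questions was put on a systematic footing by Viola \cite{Vio12}. One fixes a function $f\colon\bin^m\to\bin^n$, with $m$ unrestricted, and compares its output $f(\Ucal^m)$ on uniform bits with a target distribution. As noted in \cite{GKMOW25}, the known lower bounds for $\ac$ use pseudorandom objects as targets: good codes \cite{LV11,BIL12} and distributions built from extractors \cite{Vio14,Vio20,BKMO26}. Neither method applies to the primes. They are far too dense to form a good code, and no extractor property is known for them. We know of no earlier lower bound for sampling primes with $\ac$ circuits.

In this work we show that $\ac$ can do little better than guess. Write $\Primes$ for the uniform distribution over the primes in $[2^{n-1},2^n)$.

\begin{theorem}[Consequence of Theorem~\ref{thm:main}]\label{thm:intro}
Fix $d\ge2$ and $\eps\in(0,1/2)$. Let $f\colon\bin^m\to\bin^n$ be computed by a circuit of depth $d$ and size $S\ge2$. Then
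\[
\tv{f(\Ucal^m)-\Primes}\ge1-O_d\left(\frac{\log^{d-1}S\cdot\log^3n}{n}\right).
\]
Moreover, if $f(\Ucal^m)$ has min-entropy at least $(1/2+\eps)n$, then it is prime with probability $O_{d,\eps}(\log^{d-1}S\cdot\log^3n/n)$.
\end{theorem}

For polynomial size, both bounds are optimal up to polylogarithmic factors, because a uniform integer is prime with probability $\Theta(1/n)$. The second statement does not assume that the output is close to uniform on its support. It also rules out generators confined to a structured family of primes, once that family is large enough. The proof needs only a bound on the Fourier tails of the output bits, so it covers several models at once.

\begin{corollary}\label{cor:models}
Suppose $f(\Ucal^m)$ is within distance $0.99$ of $\Primes$, or of the uniform distribution over products of two $(n/2)$-bit primes. Then some output bit of $f$ requires depth-$d$ circuits of size $\exp(\Omega_d((n/\log^3n)^{1/(d-1)}))$, De Morgan formulas of size $\Omega(n^2/\log^6n)$, and decision trees of depth $\Omega(n/\log^3n)$.
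\end{corollary}

Up to logarithmic factors, the first exponent is the one in H{\aa}stad's bound for \emph{computing} parity \cite{Has86}, and the last bound is optimal. We also obtain a data structure lower bound. An $n$-bit prime can be stored in $n-\log n+O(1)$ bits, but if its digits are to be recovered in $\ac$, then $n-O(\log\log n)$ bits are necessary (Corollary~\ref{cor:all}).

\paragraph*{Paper Organization.}
Section~\ref{sec:overview} outlines the argument and its relation to earlier techniques, and Section~\ref{sec:prelim} collects the tools we cite. Section~\ref{sec:main} proves the main theorem from a sieve estimate, which is established in Section~\ref{sec:sieve}.

\section{Proof Overview}\label{sec:overview}

Let $N=2^n$ and $X=f(\Ucal^m)$. Let $L$ be the level beyond which the Fourier tails of the output bits decay exponentially, so that $L=O(\log S)^{d-1}$ for circuits. As in \cite{CGZ22,BKMO26}, we set aside the few outputs that have large probability and bound the chance of hitting a \emph{light} prime. Logarithmic factors are ignored in this section.

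\subsection{Many Base Points, Few Patterns}

Leave each input bit free with probability $q\ll1/L$, and fix the others at random. Only about $qLn$ output bits remain non-constant. The output now has the form $x+h$, where the \emph{base point} $x$ is fixed and the \emph{shift} $h$ has some distribution $H$, which we call the \emph{pattern}. Hypercontractivity shows that $H$ retains about $qn$ bits of entropy. Restrictions and hypercontractivity were combined in this way by Viola \cite{Vio14,Vio20}. Conditioning on input bits and then showing that what remains is spread out modulo small integers was used for Hamming weights in \cite{KOW24,KOW25}.

One could now try to show that $x+h$ is usually composite, for every $x$. In the cleanest case the possible outputs form a Hilbert cube. However, cubes of primes below $N$ are only known to have dimension $O(n/\log n)$ \cite{Woo04}, and ours have dimension about $n/L$, which is too small for a contradiction.

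We use a different resource: the pattern has a description of only about $qLn$ bits. If this is $o(n)$, there are just $N^{o(1)}$ patterns, and almost all the entropy of $X$ lies in the base point. So it suffices to handle all but $N^{1/2+\eps}$ base points for each pattern, and then to take a union bound over the patterns.

For the remaining base points, our sieve bounds the probability of a prime by about $1/(qn)$. On the other hand, the description is too long with probability about $qL$. A single choice of $q$ would therefore give $\sqrt{L/n}$. We instead keep doubling $q$ for as long as the description is short. We stop at $q$ with probability at most about $qL$, so each scale contributes $qL\cdot1/(qn)=L/n$.

\subsection{Sieving a Shifted Pattern}

It remains to bound the probability that $x+h$ has no small prime factor, for all but $N^{1/2+\eps}$ values of $x$. The two basic inputs are classical. A difference $h-h'$ has fewer than $n$ prime factors, so $H$ is well spread modulo most integers, as in Gallagher's larger sieve \cite{Gal71}. The large sieve \cite{MV73} then limits the number of unusual $x$. This combination has been used to study sumsets \emph{contained} in the primes \cite{Els01,CE05}, and the proportion of primes in a sumset has been bounded when both summands are dense (see \cite{Mal17}). We need a bound on the proportion when one summand is tiny, so we give a full proof.

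We majorize the sifted integers by Selberg's weights \cite{Sel47}, average the weights over $h$, and bound a high moment of the error over $x$. The obstacle is that $H$ may be concentrated on one class modulo some composite numbers, and these moduli ruin the moment. We therefore give each shift $h$ its own sieve, which omits the moduli at which the class of $h$ is too popular. This loses only a factor of two in the main term.

\section{Preliminaries}\label{sec:prelim}

Throughout, $N=2^n$, logarithms are base $2$, and $p$ denotes a prime. We identify $y\in\bin^n$ with the integer $\sum_i2^{i-1}y_i\in[0,N)$. Subscripts in $O(\cdot)$ and $\Omega(\cdot)$ indicate the parameters on which the hidden constant may depend. We write $\Ucal^m$ for the uniform distribution over $\bin^m$ and $\Ucal(\Acal)$ for the uniform distribution over a set $\Acal$.

\paragraph*{Fourier Concentration.}
For $g\colon\bin^m\to\bin$, let $\widehat g(T)$ denote the Fourier coefficients of $(-1)^g$, and let $\deg g$ be its degree. For $L\ge1$, we say that $g$ is \emph{$L$-concentrated} if
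\[
\sum_{|T|\ge k}\widehat g(T)^2\le e^{1-k/L}\qquad\text{for all }k\ge0.
\]
A function $f\colon\bin^m\to\bin^n$ is $L$-concentrated if each output bit $f_i$ is. The left side is at most $1$, so any constant in place of the leading factor $e$ can be absorbed into $L$.

\begin{fact}\label{fct:classes}
A decision tree of depth $L$ is $L$-concentrated, since it has degree at most $L$. A circuit of depth $d\ge2$ and size $S\ge2$ is $O_d(\log^{d-1}S)$-concentrated \cite{Tal17}. A De Morgan formula of size $S$ is $O(\sqrt S)$-concentrated \cite{Tal14}.
\end{fact}

\paragraph*{Restrictions and Hypercontractivity.}
A \emph{$q$-random restriction} $\rho$ independently leaves each input bit free with probability $q$, and otherwise fixes it to a uniform value. The next two facts can be found in \cite[Chapters 1, 4, and 9]{OD14}.

\begin{fact}\label{fct:fourier}
Let $g\colon\bin^m\to\bin$.
\begin{enumerate}
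\item If $\deg g=k\ge1$, then every $\widehat g(T)$ is an integer multiple of $2^{1-k}$.
\item For a $q$-random restriction $\rho$,
$\E_\rho\sum_{|T|=k}\widehat{g|_\rho}(T)^2=\sum_T\widehat g(T)^2\Pr[T\text{ has exactly }k\text{ free bits}]$.
\end{enumerate}
\end{fact}

\begin{fact}[Hypercontractivity]\label{fct:hyper}~
\begin{enumerate}
\item A real polynomial $\Gamma$ of degree at most $k$ in independent uniform signs satisfies $\|\Gamma\|_t\le(t-1)^{k/2}\|\Gamma\|_2$ for all $t\ge2$.
\item Let $z\sim\Ucal^m$, and obtain $z'$ by resampling each bit of $z$ independently with probability $q$. If $B\subseteq\bin^m$ has density $\alpha$, then $\Pr[z,z'\in B]\le\alpha^{2/(2-q)}$.
\end{enumerate}
\end{fact}

\paragraph*{Number Theory.}
Let $\omega(r)$ be the number of distinct prime factors of $r$, let $\varphi$ be Euler's function, and let $[a,b]$ be the least common multiple of $a$ and $b$. Note that a nonzero integer in $(-N,N)$ has fewer than $n$ prime factors.

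\begin{fact}[See, e.g., {\cite[Chapters 2, 3, and 6]{MV07}}]\label{fct:mertens}
There are $\Theta(2^n/n)$ primes in $[2^{n-1},2^n)$. For $y\ge2$,
\[
\sum_{p\le y}\frac1p=\ln\ln y+O(1),\qquad
\prod_{p\le y}\frac p{p-1}=O(\log y),\qquad
\sum_{\text{squarefree }a\le y}\frac1{\varphi(a)}\ge\ln y.
\]
\end{fact}

\begin{fact}[Large Sieve, Dual Form \cite{MV73}]\label{fct:large}
Let $\theta$ range over the rationals in $[0,1)$ with denominator at most $Q$. For any complex numbers $c_\theta$,
\[
\sum_{x=0}^{N-1}\Big|\sum_\theta c_\theta e^{2\pi i\theta x}\Big|^2\le(N+Q^2)\sum_\theta|c_\theta|^2.
\]
\end{fact}

\section{The Sampling Lower Bound}\label{sec:main}

We prove the theorem for all integers without small prime factors. Call an integer \emph{rough} if no prime $p\le2^{n/\log n}$ divides it. Given a random variable $X$, call a value $y$ \emph{$\eps$-light} if $\Pr[X=y]\le N^{-1/2-\eps}$. At most $N^{1/2+\eps}$ values fail to be $\eps$-light.

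\begin{theorem}\label{thm:main}
Let $\eps\in(0,1/2)$ and $n\ge2$. Let $f\colon\bin^m\to\bin^n$ be $L$-concentrated, and let $X\sim f(\Ucal^m)$. Then
\[
\Pr[X\text{ is rough and $\eps$-light}]\le O_\eps\left(\frac{L\log^3n}{n}\right).
\]
\end{theorem}

\begin{remark}\label{rmk:tight}
We comment on the parameters.
\begin{itemize}
\item The factor $1/n$ cannot be improved, as the identity function shows.
\item The range $L\ll n/\log^3n$ in which the bound is nontrivial is optimal up to the logarithms. A map from $\bin^n$ onto the $n$-bit primes with fibers as equal as possible has decision trees of depth $n$, and its output is $O(1/n)$-close to $\Primes$.
\item Some lightness condition is needed, since a circuit can output a fixed prime. We do not know whether the exponent $1/2$ is optimal. It is the usual limit of the large sieve, and our proof says nothing about generators of entropy below $n/2$.
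\end{itemize}
\end{remark}

\begin{corollary}\label{cor:all}
Let $\eps\in(0,1/2)$, let $f\colon\bin^m\to\bin^n$ be $L$-concentrated, and let $X\sim f(\Ucal^m)$.
\begin{enumerate}
\item If $\Acal$ is a set of at least $N^{1/2+\eps}$ rough integers, then $\tv{f(\Ucal^m)-\Ucal(\Acal)}\ge1-O_\eps(L\log^3n/n)$.
\item If $X$ has min-entropy at least $(1/2+\eps)n$, then $\Pr[X\text{ is prime}]\le O_\eps(L\log^3n/n)$.
\item If the range of $f$ contains every $n$-bit prime, then $m\ge n-\log L-3\log\log n-O(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $n$ is large. For the first item, consider the set of $(\eps/2)$-light elements of $\Acal$. It has mass at least $1-N^{-\eps/2}$ under $\Ucal(\Acal)$, and mass $O_\eps(L\log^3n/n)$ under $f(\Ucal^m)$.

In the second item every value is $\eps$-light. The primes that are not rough have total mass at most $2^{n/\log n}N^{-1/2}=O(1/n)$.

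For the third item, all but $N^{3/4}$ of the $\Theta(N/n)$ $n$-bit primes are $(1/4)$-light. Each is rough and has mass at least $2^{-m}$. Hence $2^{-m}N/n\le O(L\log^3n/n)$.
\end{proof}

For large $n$, the $n$-bit primes and the products of two $(n/2)$-bit primes are both sets of $\Omega(N/n^2)$ rough integers. Theorem~\ref{thm:intro} and Corollary~\ref{cor:models} therefore follow from Corollary~\ref{cor:all} and Fact~\ref{fct:classes}.

The arithmetic part of the proof of Theorem~\ref{thm:main} is the following estimate. It does not involve circuits, and we prove it in Section~\ref{sec:sieve}.

\begin{theorem}\label{thm:sieve}
Let $\eps\in(0,1/2)$, let $n$ be sufficiently large in terms of $\eps$, and let $2\le D\le N^{\eps/5}$. Let $\mu\colon\{0,\dots,N-1\}\to[0,D^{-2}]$ satisfy $\sum_h\mu(h)\le1$. Then for all but at most $N^{1/2+\eps}$ integers $x\in[0,N)$,
\[
\sum_h\mu(h)\cdot\one[\text{no prime }p\le D\text{ divides }x+h]\le O_\eps\left(\frac{\log n}{\log D}\right).
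\]
\end{theorem}

\subsection{The Structure of Restrictions}

For a restriction $\rho$, let $P_\rho$ be the output distribution of $f|_\rho$ on uniform free bits, and define
\[
\cost(\rho)=\sum_{i\,:\,f_i|_\rho\text{ is non-constant}}8^{\deg(f_i|_\rho)}.
\]
We show that the cost is typically small, that restrictions of small cost produce few patterns, and that light outputs stay unlikely after restricting. The first lemma uses the argument of \cite{GSTW16,Tal17} for passing from Fourier tails to the degree under restrictions.

\begin{lemma}\label{lem:cost}
If $q\le1/(64L)$, then a $q$-random restriction satisfies $\E[\cost(\rho)]\le64qLn$.
\end{lemma}

\begin{proof}
Let $g$ be an output bit and let $k\ge1$. By Fact~\ref{fct:fourier} and $L$-concentration,
\[
\E_\rho\sum_{|T|=k}\widehat{g|_\rho}(T)^2\le\frac{q^k}{k!}\sum_T|T|^k\,\widehat g(T)^2\le\frac{q^k}{k!}\int_0^\infty kt^{k-1}e^{1-t/L}\,\mathrm dt=e(qL)^k.
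\]
If $g|_\rho$ has degree exactly $k$, then the sum on the left is at least $4^{1-k}$, again by Fact~\ref{fct:fourier}. Thus $\Pr[\deg(g|_\rho)=k]\le(4qL)^k$. The expected contribution of $g$ to the cost is at most $\sum_{k\ge1}(32qL)^k\le64qL$.
\end{proof}

\begin{lemma}\label{lem:patterns}
Let $n\ge4$ and $1\le K\le n$. There is a family $\Hcal$ of at most $n^{2K}$ distributions on $\{0,\dots,N-1\}$, each supported on at most $2^K$ points, with the following property. Whenever $\cost(\rho)\le K$, there are an integer $x_\rho\in[0,N)$ and some $H_\rho\in\Hcal$ such that $P_\rho$ is the distribution of $x_\rho+h$ for $h\sim H_\rho$.
\end{lemma}

\begin{proof}
Let $x_\rho$ be the contribution of the constant output bits to $\sum_i2^{i-1}f_i|_\rho$. Let $H_\rho$ be the distribution of the contribution of the other output bits. There are at most $K$ of these, which bounds the support. It remains to count the possible $H_\rho$.

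Suppose $g=f_i|_\rho$ has degree $k\ge1$. The numbers $2^{k-1}\widehat g(T)$ are integers whose squares sum to $4^{k-1}$, so their absolute values sum to at most $4^{k-1}$. Hence $2^{k-1}(-1)^g$ is a sum of at most $4^{k-1}$ signed characters of degree at most $k$, with repetition allowed. We record $i$, then $k$, and then each character as a sign followed by its variables. This takes at most $2+4^{k-1}(k+1)\le8^k$ symbols.

All the records together have length at most $K$. In particular they mention at most $K$ variables, which we may rename to lie in $[n]$ without changing $H_\rho$. Take as alphabet three disjoint copies of $[n]$ (for indices, degrees, and variables), two signs, and a blank for padding. Then $H_\rho$ is determined by one of at most $(3n+3)^K\le n^{2K}$ strings.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $\rho$ be a $q$-random restriction and let $X\sim P_\rho$, so that $X\sim f(\Ucal^m)$ overall. Then
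\[
\Pr\left[X\text{ is $\eps$-light and }P_\rho(X)>2^{-qn/8}\right]\le2^{-qn/8}.
\]
\end{lemma}

\begin{proof}
The probability is at most $2^{qn/8}\sum_y\E_\rho[P_\rho(y)^2]$, where $y$ ranges over the $\eps$-light values. Fix such a $y$ and let $\alpha=\Pr[X=y]\le2^{-n/2}$. Two independent completions of $\rho$ are distributed as the pair $(z,z')$ in Fact~\ref{fct:hyper}. Applying that fact to $f^{-1}(y)$ gives
\[
\E_\rho[P_\rho(y)^2]\le\alpha^{2/(2-q)}\le\alpha^{1+q/2}\le\alpha\cdot2^{-qn/4}.
\]
Summing over $y$ proves the lemma.
\end{proof}

\subsection{Choosing the Scale}

We now apply the sieve at the largest scale at which the cost is small.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large in terms of $\eps$ and that $L\le n/\log^3n$, since otherwise the bound is trivial. In this proof, ``light'' means $\eps$-light. Set
\[
K=\frac{\eps n}{12\log n},\qquad q_j=2^j\cdot\frac{32\log n}{n},\qquad D_j=2^{q_jn/16}.
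\]
Let $J$ be the largest integer with $q_J\le1/(64L\log n)$. Then $0\le J\le\log n$ and $q_J>1/(128L\log n)$. For $0\le j\le J$ we have $n^2\le D_j\le2^{n/\log n}\le N^{\eps/10}$.

Draw $z\sim\Ucal^m$ and let $X=f(z)$. Give each input bit an independent uniform label in $[0,1]$. Let $\rho_j$ leave free the bits with label at most $q_j$ and fix the others according to $z$. Then $\rho_j$ is a $q_j$-random restriction. Call $j$ \emph{cheap} if $\cost(\rho_j)\le K$. By Lemma~\ref{lem:cost} and Markov's inequality,
\begin{equation}\label{eq:cheap}
\Pr[j\text{ is not cheap}]\le O_\eps(q_jL\log n).
\end{equation}
Let $\Ecal_J$ be the event that $J$ is cheap. For $j<J$, let $\Ecal_j$ be the event that $j$ is cheap and $j+1$ is not. If $0$ is cheap, then some $\Ecal_j$ occurs. The labels and $\rho_j$ determine $\rho_{j+1}$, so they also determine $\Ecal_j$. Conditioned on the labels and $\rho_j$, the output $X$ has distribution $P_{\rho_j}$.

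Let $\Hcal$ be the family from Lemma~\ref{lem:patterns}. For each $j$ and each $H\in\Hcal$, apply Theorem~\ref{thm:sieve} with parameters $\eps/2$ and $D_j$ to
\[
\mu(h)=H(h)\cdot\one[H(h)\le D_j^{-2}].
\]
Let $E_{j,H}$ be the resulting set of exceptional $x$, and let $Y_j=\bigcup_{H\in\Hcal}(E_{j,H}+\mathrm{supp}(H))$. Then
\[
|Y_j|\le n^{2K}\cdot N^{1/2+\eps/2}\cdot2^K\le N^{1/2+3\eps/4}.
\]

Suppose that $\Ecal_j$ occurs and that $X$ is rough and light. Writing $\rho=\rho_j$, one of the following holds.
\begin{enumerate}
\item $P_\rho(X)>D_j^{-2}$. By Lemma~\ref{lem:spread}, this happens for a light $X$ with probability at most $D_j^{-2}\le n^{-4}$.
\item $x_\rho\in E_{j,H_\rho}$. Then $X\in Y_j$, which happens for a light $X$ with probability at most $|Y_j|\cdot N^{-1/2-\eps}\le N^{-\eps/4}$.
\item $x_\rho\notin E_{j,H_\rho}$, $P_\rho(X)\le D_j^{-2}$, and no prime $p\le D_j$ divides $X$. Condition on any labels and $\rho$ for which $\Ecal_j$ occurs. By Theorem~\ref{thm:sieve}, this case then has probability $O_\eps(\log n/\log D_j)=O_\eps(\log n/(q_jn))$.
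\end{enumerate}
Consequently,
\[
\Pr[X\text{ is rough and light}]\le\Pr[0\text{ is not cheap}]+\sum_{j=0}^J\left(n^{-4}+N^{-\eps/4}+\Pr[\Ecal_j]\cdot O_\eps\left(\frac{\log n}{q_jn}\right)\right).
\]
The first term is $O_\eps(L\log^2n/n)$ by \eqref{eq:cheap}. So is each summand with $j<J$, by \eqref{eq:cheap} applied to $j+1$. So is the last summand, by the lower bound on $q_J$. There are $O(\log n)$ terms in total, which proves the theorem.
\end{proof}

\section{The Sieve Estimate}\label{sec:sieve}

This section proves the estimate used above.

\begin{theorem*}[Theorem~\ref{thm:sieve} Restated]
Let $\eps\in(0,1/2)$, let $n$ be sufficiently large in terms of $\eps$, and let $2\le D\le N^{\eps/5}$. Let $\mu\colon\{0,\dots,N-1\}\to[0,D^{-2}]$ satisfy $\sum_h\mu(h)\le1$. Then for all but at most $N^{1/2+\eps}$ integers $x\in[0,N)$,
\[
\sum_h\mu(h)\cdot\one[\text{no prime }p\le D\text{ divides }x+h]\le O_\eps\left(\frac{\log n}{\log D}\right).
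\]
\end{theorem*}

Set $\delta=\eps/5$ and $w=n^{20/\delta}$. The statement is trivial when $D\le w$, so assume $D>w$. We sieve only by the set $\Pcal$ of primes in $(w,D]$. Let $\Mcal$ be the set of squarefree products of these primes, including $1$. For $v\in\Mcal$, write
\[
\mu_v(h)=\sum_{h'\equiv h\ (\mathrm{mod}\ v)}\mu(h')
\qquad\text{and}\qquad
\psi_v(y)=\prod_{p\mid v}\left(\one[p\mid y]-\frac1p\right).
\]
Expectations over an integer variable are taken with that variable uniform modulo $\prod_{p\in\Pcal}p$. Its residues modulo the primes of $\Pcal$ are then independent and uniform.

\subsection{A Majorant for Each Shift}

For each $h\in[0,N)$, define
\[
\Dcal_h=\left\{a\in\Mcal:\ a\le D\text{ and }\mu_v(h)\le v^{-(1-\delta)}\text{ for all }v\mid a\right\},
\qquad
G_h=\sum_{a\in\Dcal_h}\frac1{\varphi(a)}.
\]
The set $\Dcal_h$ contains $1$ and is closed under taking divisors. We first check that few moduli have been discarded.

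\begin{claim}\label{clm:G}
For every $h$, we have $G_h=\Omega(\log D/\log w)$.
\end{claim}

\begin{proof}
Let $G$ be the sum of $1/\varphi(a)$ over all $a\in\Mcal$ with $a\le D$. Split each squarefree integer up to $D$ into its prime factors at most $w$ and those above $w$. Fact~\ref{fct:mertens} then gives
\[
\ln D\le G\prod_{p\le w}\left(1+\frac1{p-1}\right)=O(G\log w).
\]
So it suffices to show that $G_h\ge G/2$.

Call $v\in\Mcal$ \emph{popular} if $1<v\le D$ and $\mu_v(h)>v^{-(1-\delta)}$. Every discarded modulus has a popular divisor, so $G-G_h\le G\sum_{v\text{ popular}}1/\varphi(v)$. Since $v/\varphi(v)\le2^{\omega(v)}$ and $p^\delta>n^{20}$ for $p\in\Pcal$, a popular $v$ satisfies
\[
\frac1{\varphi(v)}\le2^{\omega(v)}v^{-\delta}\mu_v(h)\le(2n^{-20})^{\omega(v)}\mu_v(h).
\]
Expanding $\mu_v(h)$, we get
\[
\sum_{v\text{ popular}}\frac1{\varphi(v)}\le\sum_{h'}\mu(h')\sum_{\substack{v\in\Mcal,\ 1<v\le D\\v\mid h-h'}}(2n^{-20})^{\omega(v)}.
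\]
For $h'\ne h$, the inner sum is at most $(1+2n^{-20})^n-1\le1/4$. The term $h'=h$ contributes at most $D^{-2}\cdot D\le1/4$.
\end{proof}

The next lemma is Selberg's construction with support $\Dcal_h$. Its last item is what we gain by letting the support depend on $h$.

\begin{lemma}\label{lem:majorant}
For every $h$ there is a nonnegative function $\nu_h=\sum_{r\in\Mcal,\,r\le D^2}\beta_{h,r}\psi_r$ such that:
\begin{enumerate}
\item $\nu_h(y)=1$ whenever no prime $p\le D$ divides $y$.
\item $\beta_{h,1}=1/G_h$, and $|\beta_{h,r}|\le3^{\omega(r)}n^3$ for all $r$.
\item If $\beta_{h,r}\ne0$, then $\mu_v(h)\le v^{-(1-\delta)/2}$ for all $v\mid r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
\Lambda(y)=\frac1{G_h}\sum_{b\in\Dcal_h}\frac1{\varphi(b)}\prod_{p\mid b}\big(1-p\cdot\one[p\mid y]\big),
\qquad\nu_h=\Lambda^2.
\]
The first item is immediate. The products in this sum are pairwise orthogonal, and the one indexed by $b$ has mean square $\varphi(b)$. Hence $\E[\nu_h]=1/G_h$.

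Expanding the products gives $\Lambda(y)=\sum_{a\in\Dcal_h}\lambda_a\one[a\mid y]$, where
\[
|\lambda_a|=\frac a{G_h}\sum_{u\,:\,au\in\Dcal_h}\frac1{\varphi(au)}
=\frac1{G_h}\sum_{v\mid a}\ \sum_{u\,:\,au\in\Dcal_h}\frac1{\varphi(vu)}\le1.
\]
Here we used $a/\varphi(a)=\sum_{v\mid a}1/\varphi(v)$, and that the integers $vu$ are distinct elements of $\Dcal_h$. Therefore $\nu_h(y)=\sum_l\gamma_l\one[l\mid y]$, where $l$ ranges over the numbers $[a,b]\le D^2$ with $a,b\in\Dcal_h$, and $|\gamma_l|\le3^{\omega(l)}$.

Substituting $\one[l\mid y]=\sum_{r\mid l}(r/l)\psi_r(y)$ gives the stated expansion, with $\beta_{h,r}=\sum_{l\,:\,r\mid l}\gamma_l\,r/l$. Since $\E[\psi_r]=0$ for $r>1$, we have $\beta_{h,1}=\E[\nu_h]=1/G_h$. By Fact~\ref{fct:mertens},
\[
|\beta_{h,r}|\le3^{\omega(r)}\prod_{p\in\Pcal}\left(1+\frac3p\right)\le3^{\omega(r)}\cdot O\left(\frac{\log D}{\log w}\right)^3\le3^{\omega(r)}n^3.
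\]

Finally, suppose $\beta_{h,r}\ne0$ and $v\mid r$. Then $v$ divides $[a,b]$ for some $a,b\in\Dcal_h$, so $v=v_1v_2$ with $v_1\mid a$ and $v_2\mid b$. One of the factors, say $v_1$, is at least $\sqrt v$. Thus $\mu_v(h)\le\mu_{v_1}(h)\le v_1^{-(1-\delta)}\le v^{-(1-\delta)/2}$.
\end{proof}

For $r\in\Mcal$, define
\[
\Phi_r(x)=\sum_h\mu(h)\beta_{h,r}\psi_r(x+h),
\]
where $\beta_{h,r}=0$ for $r>D^2$. Claim~\ref{clm:G} and Lemma~\ref{lem:majorant} show that, for every integer $x$,
\begin{equation}\label{eq:majorant}
\sum_h\mu(h)\cdot\one[\text{no prime }p\le D\text{ divides }x+h]\le O\left(\frac{\log w}{\log D}\right)+\sum_{r\in\Mcal,\ w<r\le D^2}\Phi_r(x).
\end{equation}

\subsection{The Moment Bound}

We treat the error term in \eqref{eq:majorant} one dyadic range at a time. Fix a power of two $R$ with $w<R\le2D^2$, and let
\[
\Rcal=\Mcal\cap(R/2,R],\qquad F_R=\sum_{r\in\Rcal}\Phi_r,\qquad k=\left\lfloor\frac{\log R}{\log w}\right\rfloor\ge1.
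\]
Every $r\in\Rcal$ has at most $k$ prime factors. Moreover,
\begin{equation}\label{eq:nk}
n^k\le R^{\delta/20},
\end{equation}
so we can afford losses of the form $n^{O(k)}$. We begin with a variance bound that survives conditioning on a few residues.

\begin{lemma}\label{lem:variance}
Let $\Qcal\subseteq\Pcal$ have at most $n$ elements. Conditioned on any values of $(x\bmod p)_{p\in\Qcal}$,
\[
\sum_{r\in\Rcal}\E[\Phi_r(x)^2]\le n^{12k}R^{-(1-\delta)}.
\]
\end{lemma}

\begin{proof}
Write $r=su$, where $s$ collects the prime factors of $r$ that lie in $\Qcal$. There are at most $(n+1)^k\le n^{2k}$ choices of $s$, and each is at most $R$. Fix one of them, and define
\[
\alpha(h)=\mu(h)\cdot|\psi_s(x+h)|\cdot\one\left[\mu_v(h)\le v^{-(1-\delta)/2}\text{ for all }v\mid s\right].
\]
This is determined by the conditioning, and $\alpha(h)\le\mu(h)$. For each $v\mid s$, the shifts $h\equiv-x\pmod v$ that satisfy the indicator have total $\mu$-mass at most $v^{-(1-\delta)/2}$. Since $|\psi_s(y)|\le\sum_{v\mid s}(v/s)\one[v\mid y]$, it follows that
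\begin{equation}\label{eq:alpha}
\sum_h\alpha(h)\le\sum_{v\mid s}\frac vs\cdot v^{-(1-\delta)/2}\le2^ks^{-(1-\delta)/2}.
\end{equation}

The residues of $x$ modulo the primes dividing $u$ are still independent and uniform. Therefore
\[
\big|\E[\psi_u(x+h)\psi_u(x+h')]\big|=\prod_{p\mid u}\left|\frac{\one[p\mid h-h']}p-\frac1{p^2}\right|\le\frac{\gcd(u,h-h')}{u^2}.
\]
By Lemma~\ref{lem:majorant}, $|\beta_{h,su}|\le3^kn^3\le n^{4k}$, and $\beta_{h,su}=0$ unless $h$ satisfies the indicator in the definition of $\alpha$. Hence
\begin{equation}\label{eq:pairs}
\sum_u\E[\Phi_{su}(x)^2]\le n^{8k}\sum_{h,h'}\alpha(h)\alpha(h')\sum_u\frac{\gcd(u,h-h')}{u^2}.
\end{equation}
Here $u$ ranges over squarefree integers in $(R/(2s),R/s]$ with at most $k$ prime factors.

Suppose $h\ne h'$. Then $h-h'$ has fewer than $n$ prime factors, so $v=\gcd(u,h-h')$ takes at most $n^k$ values. We have $\sum_{j>y}j^{-2}\le2/y$ for all $y>0$, so each value $v$ contributes at most
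\[
\sum_{j>R/(2sv)}\frac v{(vj)^2}\le\frac{4s}R
\]
to the innermost sum. By \eqref{eq:alpha}, the pairs $h\ne h'$ contribute at most
\[
4^ks^{-(1-\delta)}\cdot n^k\cdot\frac{4s}R\le4^{k+1}n^kR^{-(1-\delta)}
\]
to the sum over $h,h'$ in \eqref{eq:pairs}.

If $h=h'$, the innermost sum is $\sum_u1/u\le2$. Also $\sum_h\alpha(h)^2\le D^{-2}\le2/R$, so these pairs contribute at most $4/R$. For large $n$, the right side of \eqref{eq:pairs} is thus at most $n^{10k}R^{-(1-\delta)}$. Summing over $s$ proves the lemma.
\end{proof}

We now pass to high moments. As in the work of Montgomery and Vaughan on reduced residues \cite{MV86}, the only terms that survive are those in which every prime occurs at least twice. We bound these terms using hypercontractivity.

\begin{lemma}\label{lem:moment}
If $t\ge2$ is even and $kt\le n$, then $\E[F_R(x)^t]\le\big(n^{8k}R^{-(1-\delta)/2}\big)^t$.
\end{lemma}

\begin{proof}
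Call a tuple $(r_1,\dots,r_t)\in\Rcal^t$ \emph{matched} if no prime divides exactly one of its entries. The function $\Phi_r$ depends only on the residues modulo the primes dividing $r$, and averaging over any one of these residues gives zero. So only matched tuples contribute to the moment, and
\begin{equation}\label{eq:matched}
\E[F_R(x)^t]\le\E\Big[\sum_{\text{matched}}\ \prod_{i=1}^t|\Phi_{r_i}(x)|\Big].
\end{equation}

Fix $x$. For each $p\in\Pcal$, take independent uniform signs $\sigma_p,\sigma_p'$, and let $\eta_p=\sigma_p+\sigma_p'+\sigma_p\sigma_p'$. Then $\eta_p$ equals $3$ with probability $1/4$ and $-1$ otherwise. In particular $\E[\eta_p]=0$, $\E[\eta_p^2]=3$, and $\E[\eta_p^j]\ge1$ for all $j\ge2$. The polynomial
\[
\Gamma=\sum_{r\in\Rcal}|\Phi_r(x)|\prod_{p\mid r}\eta_p
\]
has degree at most $2k$ in the signs, and $\|\Gamma\|_2^2\le3^k\sum_r\Phi_r(x)^2$. Expanding $\Gamma^t$ and applying Fact~\ref{fct:hyper}, with $t\le n$, gives
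\begin{equation}\label{eq:square}
\sum_{\text{matched}}\ \prod_{i=1}^t|\Phi_{r_i}(x)|\le\|\Gamma\|_t^t\le n^{2kt}\Big(\sum_{r\in\Rcal}\Phi_r(x)^2\Big)^{t/2}.
\end{equation}

It remains to average over $x$. For $j\le t/2$ and any $r_1,\dots,r_{j-1}\in\Rcal$, the product $\prod_{i<j}\Phi_{r_i}(x)^2$ is determined by the residues of $x$ modulo at most $kt\le n$ primes. Conditioning on these residues and using Lemma~\ref{lem:variance},
\[
\sum_{r_j\in\Rcal}\E\Big[\prod_{i\le j}\Phi_{r_i}(x)^2\Big]\le n^{12k}R^{-(1-\delta)}\cdot\E\Big[\prod_{i<j}\Phi_{r_i}(x)^2\Big].
\]
By induction on $j$, we obtain $\E[(\sum_r\Phi_r(x)^2)^{t/2}]\le(n^{12k}R^{-(1-\delta)})^{t/2}$. Combining this with \eqref{eq:matched} and \eqref{eq:square} proves the lemma.
\end{proof}

\subsection{Counting the Exceptions}

The moment bound concerns a uniform residue modulo a huge number. The large sieve transfers it to the interval $[0,N)$.

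\begin{proof}[Proof of Theorem~\ref{thm:sieve}]
Fix $R$ as above, and let $t$ be the largest even integer with $R^t\le N$. Since $R^2\le4N^{4\delta}$ and $\delta<1/10$, we have $t\ge2$ and $R^t>N/R^2\ge N^{1-5\delta}$. Also $kt\le t\log R\le n$.

The function $F_R^{t/2}$ is a sum of periodic functions, each with a period in $\Mcal$ of size at most $R^{t/2}\le\sqrt N$. Hence $F_R(x)^{t/2}=\sum_\theta c_\theta e^{2\pi i\theta x}$, where $\theta$ ranges over the rationals in $[0,1)$ whose denominators lie in $\Mcal$ and are at most $\sqrt N$. Parseval's identity gives $\sum_\theta|c_\theta|^2=\E[F_R(x)^t]$. By Fact~\ref{fct:large},
\[
\sum_{x=0}^{N-1}F_R(x)^t\le2N\cdot\E[F_R(x)^t].
\]
By Lemma~\ref{lem:moment} and \eqref{eq:nk}, the number of $x\in[0,N)$ with $|F_R(x)|>n^{-2}$ is therefore at most
\[
2N\left(n^{10k}R^{-(1-\delta)/2}\right)^t\le2N\cdot R^{-t(1/2-\delta)}\le2N^{1-(1-5\delta)(1/2-\delta)}\le2N^{1/2+4\delta}.
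\]

There are at most $n$ choices of $R$, and the corresponding ranges cover all the moduli in the error term of \eqref{eq:majorant}. So, outside a set of at most $2nN^{1/2+4\delta}\le N^{1/2+\eps}$ values of $x$, that error term is at most $1/n$. Since $\log w=O_\eps(\log n)$ and $1/n\le\log n/\log D$, the theorem follows.
\end{proof}

\end{document}
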